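\documentclass[12pt,reqno]{amsart}
\usepackage{a4,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\Sd}{\mathcal S}
\newcommand{\Meps}{M_\eps}
\newcommand{\Vk}{V_{\eps,k}}
\newcommand{\Hdec}{H^1_{\mathrm{dec}}}
\newcommand{\DD}{\Delta^{\mathrm D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Spectral limits of graph-like manifolds]
{Spectral limits of graph-like manifolds with arbitrary vertex neighbourhoods}
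\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Laplacian on a manifold made of thin tubes arranged along a
finite metric graph, with no assumption on the shape of the parts joining
the tubes. The eigenvalues tend to those of the Kirchhoff Laplacian if and
only if two numbers attached to each vertex, a relative volume and a
Poincar\'e constant, tend to zero. The Poincar\'e constant also gives
matching upper and lower bounds for the norm resolvent distance to a graph
with point masses. When it does not tend to zero, further vertex couplings
appear. We determine all of them: they are exactly the couplings given by
Dirichlet forms, and in dimension at least three each is obtained by varying
the metric on a fixed manifold.
\end{abstract}

\maketitle

%------------------------------------------------------------
\section{Introduction}

At low energies, a network of thin tubes with Neumann or empty boundary
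behaves like a metric graph. For planar strips this was proved by Kuchment
and Zeng \cite{KZ01} and by Rubinstein and Schatzman \cite{RS}. Exner and
Post \cite{EP05} treated $d$-dimensional manifolds with tubes of radius
$\eps$ and vertex parts of size about $\eps^\alpha$, $0<\alpha\le1$; see
also \cite{KZ03}. Under suitable hypotheses on the metric they found three
limits of the eigenvalues. For $\alpha>(d-1)/d$ one obtains Kirchhoff
conditions, for $\alpha=(d-1)/d$ a point mass at each vertex, and for
$\alpha<(d-1)/d$ Dirichlet conditions with additional zero modes.

These theorems have since been refined. Post \cite{P06,P12} proved norm
resolvent convergence with explicit errors. For vertex parts scaled exactly
by $\eps$, precise asymptotics were derived from scattering theory by
Molchanov and Vainberg \cite{MV} and by Grieser \cite{G}. For Euclidean
domains in the borderline case, Cherednichenko, Ershova and Kiselev
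\cite{CEK} reached the error $O(\eps)$ for $d\ge3$ and $O(\eps|\log\eps|)$
for $d=2$. Their method has been extended to periodic structures \cite{CW},
but they note that it does not cover the whole slowly decaying regime. A
probabilistic treatment of vertices of different scales is given in
\cite{H}.

All these results start from a scaling law for the vertex parts and give
sufficient conditions for convergence. Our first aim is to drop the scaling
law and to find conditions which are also necessary. We attach to each vertex
neighbourhood its volume $b_\eps$, measured in units of $\eps^{d-1}$, and a
Poincar\'e constant $\theta_\eps$. For \emph{every} graph-like manifold, the
resolvent distance to the graph with point masses $b_\eps$ turns out to be
comparable to $\min\{1,\theta_\eps+\eps^2\}$. Moreover, the eigenvalues
alone detect whether this distance is small. It follows that the Kirchhoff
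theorem of \cite{EP05} holds if and only if $b_\eps\to0$ and
$\theta_\eps\to0$.

Our second aim is to find all the other limits. It is asked in \cite{EP05}
which further vertex couplings, such as the $\delta$ coupling, can be produced
by geometry. With potentials added, every self-adjoint coupling can be
approximated \cite{EP13}, whereas some are out of reach of pure Laplacians
\cite{EP09}. Geometric approximations of the $\delta'$ and $\delta$
interactions on an interval were constructed in \cite{CK} and \cite{KP}. In a
seminar abstract \cite{P12b}, Post announced joint work with Kuchment
describing a class of approximable vertex conditions by stochastic properties
of the semigroup. We know of no written version, and our
Theorem~\ref{thm:sa} may overlap with it.

We prove that, along subsequences, eigenvalues and resolvents always converge,
and we characterise the limits exactly, including energy-dependent couplings
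and eigenvalues invisible from the edges. Roughly speaking, a limiting vertex
is an arbitrary symmetric Markov process attached to the ends of the edges.

Several ideas come from related problems. Necessary and sufficient conditions
for exterior perturbations of a fixed Neumann domain were given by Arrieta
and Carvalho \cite{AC}. Our classification is an analogue, for collapsing
spaces, of Mosco's compactness theorem for Dirichlet forms \cite{M} and of
the density theorem of Camar-Eddine and Seppecher \cite{CS}. To keep the
topology fixed we use a device of Colin de Verdi\`ere \cite{CdV}.

The paper is organised as follows. Section~\ref{sec:prelim} contains two
comparison lemmas and the graph operators with point masses.
Section~\ref{sec:mfd} introduces the manifolds and the constant
$\theta_\eps$. The main results are Theorems~\ref{thm:sharp}
and~\ref{thm:iff} in Section~\ref{sec:mass} and Theorem~\ref{thm:all} in
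Section~\ref{sec:general}. In Section~\ref{sec:appl} we apply them to scaled
vertices and to particular couplings.

%------------------------------------------------------------
\section{Preliminaries}\label{sec:prelim}

\subsection{Comparison of eigenvalues}

All function spaces are real. By a \emph{form} in a Hilbert space we mean a
lower semicontinuous quadratic form $a$ with values in $[0,\infty]$. Its
domain $\{a<\infty\}$ need not be dense. The associated operator $A$ is
self-adjoint in the closure of the domain, and we extend $(A+s)^{-1}$, $s>0$,
by zero to the orthogonal complement. Then
\begin{equation}\label{eq:var}
 \ip{(A+s)^{-1}w}{w}=\max_u\bigl(2\ip wu-a(u)-s\|u\|^2\bigr),
\end{equation}
with maximiser $u=(A+s)^{-1}w$. If $B=(A+1)^{-1}$, then
$(A+s)^{-1}=B(1+(s-1)B)^{-1}$. Thus norm estimates for differences of
resolvents carry over from $s=1$ to all $s>0$.

For a bounded operator $B\ge0$ let $\mu_1(B)\ge\mu_2(B)\ge\dots$ be its
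max-min values, continued by zeros in finite dimension. Let
$\lambda_n(A)\in[0,\infty]$ be the min-max values of $a$, and put
\[
 \nu_n(A):=\frac1{1+\lambda_n(A)}=\mu_n\bigl((A+1)^{-1}\bigr).
\]
Each $\mu_n$ is monotone and $1$-Lipschitz in $B$. The counting function
$\#\{n:\lambda_n(A)<\lambda\}$ is additive under direct sums.

Write $\|u\|_a^2=a(u)+\|u\|^2$ and let $0<\eta\le1$. We call two forms $a,a'$
in the same space \emph{$\eta$-close} if for each $u\in\dom a$ there is $u'$
with
\[
 \|u-u'\|\le\eta\|u\|_a,\qquad a'(u')\le a(u)+\eta\|u\|_a^2,
\]
and if the same holds with $a$ and $a'$ exchanged.

\begin{lem}\label{lem:close}
For $\eta$-close forms, $\|(A+1)^{-1}-(A'+1)^{-1}\|\le6\eta$.
\end{lem}

\begin{proof}
If $\|w\|=s=1$, the maximiser in \eqref{eq:var} has $\|u\|_a\le1$. Inserting
$u'$ into \eqref{eq:var} for $a'$, we lose at most $2\eta$, $\eta$ and
$3\eta$ in the three terms. Hence $(A+1)^{-1}\le(A'+1)^{-1}+6\eta$, and the
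claim follows by symmetry.
\end{proof}

For ordered operators one can also pass from eigenvalues back to the norm.

\begin{lem}\label{lem:fan}
Let $0\le B\le B'\le1$ be compact operators in an infinite-dimensional space,
with $\mu_n(B)\le C_0n^{-2}$. Put $\sigma=\sup_n(\mu_n(B')-\mu_n(B))$. Then
\[
 \sigma\le\|B'-B\|\le(2+C_0)\,\sigma^{2/3}.
\]
\end{lem}

\begin{proof}
Only the second inequality needs proof. Let $\Pi$ be an orthogonal projection
of rank $N$ whose range contains the first $N-1$ eigenvectors of $B$ and a
top eigenvector of $B'-B$. By Ky Fan's maximum principle,
$\tr\Pi B'\Pi\le\sum_{n\le N}\mu_n(B')$. Since $B'-B\ge0$,
\[
 \|B'-B\|\le\tr\Pi(B'-B)\Pi
 \le\sum_{n\le N}\mu_n(B')-\sum_{n<N}\mu_n(B)\le N\sigma+C_0N^{-2}.
\]
Take $N=\lceil\sigma^{-1/3}\rceil$, or let $N\to\infty$ if $\sigma=0$.
\end{proof}

\subsection{Laplacians on a graph}

Let $M_0$ be a finite connected metric graph with vertices $v_k$, $k\in K$,
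and edges $I_j=[0,\ell_j]$, $j\in J$. Each edge carries a measure $p_j\,dx$
with smooth $p_j>0$. On $\Hdec:=\bigoplus_jH^1(I_j)$ we put
\[
 q(f):=\sum_j\int_{I_j}|f'|^2p_j\,dx .
\]
The functions in $\Hdec$ which are continuous at the vertices form
$H^1(M_0)$. We call the ends of the edges \emph{ports}. Let $P$ be the set of
ports and $P_k$ the set of those at $v_k$. Let $\Gamma f\in\R^P$ be the
vector of boundary values of $f$, and let $\chi_i$ be the edgewise affine
function for which $\Gamma\chi_i$ is the unit vector $e_i$. The restriction
of $q$ to $\ker\Gamma$ defines the Dirichlet Laplacian $\DD$.

Given masses $b\in[0,\infty]^K$, let $Q_b$ be the operator in
$L_2(M_0)\oplus\R^K$ associated with the form $q(f)$ on the domain
\[
 \{(f,\xi): f\in H^1(M_0),\ \xi_k=b_k^{1/2}f(v_k)\text{ for all }k\}.
\]
If $b_k=\infty$, the constraint is read as $f(v_k)=0$, with $\xi_k$ free. For
finite $b_k$, an eigenfunction satisfies
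\begin{equation}\label{eq:vc}
 \sum_{i\in P_k}(pf')_i=-\lambda b_kf(v_k),
\end{equation}
with derivatives directed into the edges. Thus $Q_0$ is the Kirchhoff
Laplacian, and the three limits of \cite{EP05} correspond to $b_k=0$,
$0<b_k<\infty$ and $b_k=\infty$. We put
$t(b):=(b_k/(1+b_k))_k\in[0,1]^K$.

\begin{lem}\label{lem:graph}
The numbers $\nu_n(Q_b)$ are non-decreasing in each $b_k$. With constants
$c,C>0$ depending only on the weighted graph,
\begin{gather}
 \nu_n(Q_b)\le Cn^{-2},\qquad
 |\nu_n(Q_b)-\nu_n(Q_{b'})|\le C|t(b)-t(b')|,\label{eq:lip}\\
 \sup_n\bigl(\nu_n(Q_b)-\nu_n(Q_0)\bigr)\ge c|t(b)|.\label{eq:strict}
\end{gather}
\end{lem}

\begin{proof}
The form domain of $\DD$ has codimension $|K|$ in that of $Q_b$. This gives
the first bound.

For finite $b$ the eigenvalue problem is
$q(f,\cdot)=\lambda\ip f\cdot_b$ on $H^1(M_0)$, where
$\|f\|_b^2=\|f\|^2+\sum_kb_kf(v_k)^2$. By Rellich's theorem
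\cite[Ch.~VII]{Ka}, the eigenvalues and normalised eigenfunctions split
locally into branches analytic in $b_k$. Along a branch,
$\partial\lambda/\partial b_k=-\lambda f(v_k)^2$, so that
\begin{equation}\label{eq:hf}
 \frac{\partial\nu}{\partial b_k}
 =\frac{\lambda f(v_k)^2}{(1+\lambda)^2}\ge0 .
\end{equation}
Sobolev's inequality on the edges gives $f^2\le C(1+\lambda)$ and
$|pf'|^2\le C(\lambda+\lambda^2)$. By \eqref{eq:vc}, the latter implies
$\lambda b_k^2f(v_k)^2\le C(1+\lambda)$. Hence \eqref{eq:hf} is at most
$C(1+b_k)^{-2}$, which proves \eqref{eq:lip} for finite masses. Changing $f$
by $\pm b_k^{-1/2}\xi_k\sum_{i\in P_k}\chi_i$ shows that the form with large
$b_k$ is $O(b_k^{-1/2})$-close to the form with $b_k=\infty$, uniformly in
the other masses. So monotonicity and \eqref{eq:lip} extend to infinite
masses.

Fix $k$. Some non-constant eigenfunction of $Q_0$ does not vanish at $v_k$;
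otherwise, by eigenfunction expansion, $f(v_k)$ would be the mean of $f$ for
all $f\in H^1(M_0)$. Thus \eqref{eq:hf} is positive at $b=0$ for some branch.
Together with monotonicity this gives \eqref{eq:strict}.
\end{proof}

%------------------------------------------------------------
\section{Graph-like manifolds}\label{sec:mfd}

\subsection{Definition of the manifolds}

Let $d\ge2$ and $m=d-1$. For each edge fix a compact connected Riemannian
$m$-manifold $(F_j,g_{F_j})$ of volume one, with or without boundary. For
$0<\eps\le1$ the \emph{edge neighbourhood} is $U_{\eps,j}=I_j\times F_j$ with
the metric
\begin{equation}\label{eq:metric}
 dx^2+\eps^2p_j(x)^{2/m}g_{F_j}.
\end{equation}
A \emph{vertex neighbourhood} $\Vk$ is any compact connected Riemannian
$d$-manifold with Lipschitz boundary whose boundary contains disjoint copies
of the relevant cross-sections, one for each port in $P_k$. Gluing along these
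copies gives the \emph{graph-like manifold} $\Meps$, whose boundary we assume
to be Lipschitz or empty. Both the topology and the metric of $\Vk$ may
depend on $\eps$ in any way. The metric need only be measurable and, for each
fixed $\eps$, equivalent to a smooth one. In particular, it may jump at the
ports.

Norms on $\Meps$ are taken with respect to the measure $\eps^{-m}d\vol$, and
\[
 \E_Y(u):=\eps^{-m}\int_Y|du|^2\,d\vol,\qquad \E:=\E_{\Meps},\qquad
 \|u\|_1^2:=\E(u)+\|u\|^2 .
\]
The form $\E$ on $H^1(\Meps)$ defines the (Neumann) Laplacian
$\Delta_{\Meps}$. We write $\lambda_n(\Meps)$ and $\nu_n(\Meps)$ for the
associated numbers. In Sections~\ref{ssec:av} and~\ref{sec:mass}, the
constants $c,C>0$ depend only on the weighted graph and the $F_j$, and never
on $\eps$ or $\Vk$.

\begin{rem}
In \cite{EP05} the edge metric may differ from \eqref{eq:metric} by a
relative error $\tau=o(1)$. This changes norms and energies, and hence all
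eigenvalues and the constant $\theta_\eps$ below, by factors $1+O(\tau)$.
Resolvents change by $O(\tau)$. Our convergence statements therefore hold in
that setting too, with $O(\tau)$ added to the upper error bounds.
\end{rem}

\subsection{Transversal averaging}\label{ssec:av}

On $U_{\eps,j}$ put $Nu(x)=\int_{F_j}u(x,\cdot)$ and $u^\perp=u-Nu$. The
splitting $u=Nu+u^\perp$ is orthogonal both for the norm and for the energy,
and the energy of $Nu$ is $q(Nu)$. The Poincar\'e inequality on $F_j$ gives
\begin{equation}\label{eq:perp}
 \|u^\perp\|_Y^2\le C\eps^2\E_Y(u^\perp),\qquad Y=I\times F_j,
\end{equation}
for each interval $I\subset I_j$. We write $N_iu$ for the value of $Nu$ at the
port $i$. We identify $L_2(M_0)$ with the subspace of $L_2(\Meps)$ consisting
of the functions which vanish on all $\Vk$ and have $u^\perp=0$.

\subsection{Mass and Poincar\'e constant of a vertex}

The \emph{mass} of a vertex is
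\[
 b_{\eps,k}:=\eps^{-m}\vol\Vk ,\qquad b_\eps:=(b_{\eps,k})_k.
\]
Let $S_k^\delta$ be the union of $\Vk$ with the adjacent pieces of length
$\delta$ of the edge neighbourhoods, which we call \emph{collars}. Let $S_k$
be this set for $\delta=\frac13\min_j\ell_j$. We define $\theta_{\eps,k}$ as
the least constant such that
\begin{equation}\label{eq:theta}
 A_k(u):=\min_{\zeta\in\R}\Bigl(\|u-\zeta\|_{\Vk}^2
 +\sum_{i\in P_k}|N_iu-\zeta|^2\Bigr)\le\theta_{\eps,k}\,\E_{S_k}(u)
\end{equation}
for all $u\in H^1(S_k)$, and we put $\theta_\eps:=\max_k\theta_{\eps,k}$. The
first term of $A_k$ detects poorly connected pockets in $\Vk$. The second
detects electrical resistance between the ports.

\begin{lem}\label{lem:scale}
Suppose that $\Vk=V$ is a fixed manifold with fixed ports, and that its metric
satisfies
\begin{equation}\label{eq:scale}
 c_-\eps^2g\le g_\eps\le c_+\eps^{2\alpha}g
\end{equation}
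for a fixed metric $g$ and some $0<\alpha\le1$. Then
$b_{\eps,k}=O(\eps^{\alpha d-m})$ and
$\theta_{\eps,k}=O(\eps^\alpha+\eps^{\alpha(d+1)-m})$.
\end{lem}

\begin{proof}
At a given point, diagonalise $g_\eps$ with respect to $g$, with eigenvalues
$a_1^2,\dots,a_d^2$. The volume density is $a_1\cdots a_d=O(\eps^{\alpha d})$.
The coefficient of $|\partial_lu|^2$ in the energy density is
$a_l^{-1}\prod_{l'\ne l}a_{l'}\ge c\eps^{m-\alpha}$. Hence
\[
 \int_V|du|_g^2\,d\vol_g\le C\eps^\alpha\E_V(u).
\]
Choose for $\zeta$ the $g$-mean of $u$. The Poincar\'e and trace inequalities
on $(V,g)$ bound $A_k(u)$ by $C(\eps^{\alpha d-m}+1)$ times the left-hand
side.
\end{proof}

%------------------------------------------------------------
\section{Limits with point masses}\label{sec:mass}

\subsection{Convergence of the spectra}

Let $\Phi_\eps(f,\xi)$ be the function equal to $f(x)$ on the edge
neighbourhoods and to $b_{\eps,k}^{-1/2}\xi_k$ on $\Vk$. This defines an
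isometry of $L_2(M_0)\oplus\R^K$ into $L_2(\Meps)$. Put
\[
 D_\eps:=(\Delta_{\Meps}+1)^{-1}-\Phi_\eps(Q_{b_\eps}+1)^{-1}\Phi_\eps^*,
 \qquad \varrho_\eps:=\min\{1,\theta_\eps+\eps^2\}.
\]

\begin{thm}\label{thm:sharp}
For every graph-like manifold we have $D_\eps\ge0$ and
\begin{gather}
 c\varrho_\eps\le\|D_\eps\|\le C\varrho_\eps,\label{eq:res}\\
 c\varrho_\eps^{3/2}\le\sup_n\bigl(\nu_n(\Meps)-\nu_n(Q_{b_\eps})\bigr)
 \le C\varrho_\eps.\label{eq:ev}
\end{gather}
\end{thm}

\begin{thm}\label{thm:iff}
Let $\Meps$ be any family of graph-like manifolds, and let $\eps\to0$.
\begin{enumerate}
\item[(a)] We have $\lambda_n(\Meps)\to\lambda_n(Q_0)$ for all $n$ if and only
if $b_\eps\to0$ and $\theta_\eps\to0$.
\item[(b)] Suppose that $b_\eps\to b\in[0,\infty]^K$. Then
$\lambda_n(\Meps)\to\lambda_n(Q_b)$ for all $n$ if and only if
$\theta_\eps\to0$. Moreover,
\begin{equation}\label{eq:rate}
 \sup_n|\nu_n(\Meps)-\nu_n(Q_b)|
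 \le C\bigl(\theta_\eps+\eps^2+|t(b_\eps)-t(b)|\bigr).
\end{equation}
\end{enumerate}
\end{thm}

The proofs rest on the fact that $Q_{b_\eps}$ is a Ritz approximation of
$\Delta_{\Meps}$. Let $\W\subset H^1(\Meps)$ be the closed subspace of
functions which are constant on each $\Vk$ and have $u^\perp=0$. Then
$\Phi_\eps$ maps the form domain of $Q_{b_\eps}$ onto $\W$ and carries $q$ to
$\E$. Let $\iota\colon H^1(\Meps)\to L_2(\Meps)$ be the inclusion, and let
$\Pi$ be the projection onto $\W$ which is orthogonal for
$\ip\cdot\cdot_1$. The two terms of $D_\eps$ are $\iota\iota^*$ and
$\iota\Pi\iota^*$. Therefore $D_\eps\ge0$ and
\begin{equation}\label{eq:ritz}
 \|D_\eps\|=\sup\bigl\{\|u\|^2/\|u\|_1^2 : 0\ne u\in\W^\perp\bigr\},
\end{equation}
where the complement is taken in $H^1(\Meps)$.

\subsection{An upper bound}

\begin{lem}\label{lem:up}
We have $\|u\|^2\le C(\theta_\eps+\eps^2)\E(u)$ for all $u\in\W^\perp$.
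\end{lem}

\begin{proof}
Let $\zeta_k$ be the minimiser in \eqref{eq:theta}. The sets $S_k$ are
disjoint, so $A:=\sum_kA_k(u)\le\theta_\eps\E(u)$. Put
\[
 \psi:=\sum_k\sum_{i\in P_k}(\zeta_k-N_iu)\chi_i ,
\]
so that $q(\psi)+\|\psi\|^2\le CA$. Define $w\in\W$ by $w=\zeta_k$ on $\Vk$
and $w=Nu+\psi$ on the edges. We have $\ip uw_1=0$, and $dw=0$ on each $\Vk$.
On the edges $w-u=\psi-u^\perp$, and $u^\perp$ is orthogonal to $w$. Hence
\[
 \|w\|_1^2=\ip{w-u}w_1
 =\sum_k\ip{\zeta_k-u}w_{\Vk}+q(\psi,w)+\ip\psi w
 \le CA^{1/2}\|w\|_1 .
\]
Thus $\|w\|^2\le CA$. By \eqref{eq:perp} we also have
$\|u-w\|^2\le CA+C\eps^2\E(u)$, and the lemma follows.
\end{proof}

\subsection{A lower bound}

\begin{lem}\label{lem:low}
We have $\|D_\eps\|\ge c\eps^2$ and $\|D_\eps\|\ge c\min\{1,\theta_\eps\}$.
\end{lem}

\begin{proof}
On one edge take $u=\psi(x)\phi(y)$, where $\psi\ne0$ is smooth with support
inside $I_j$ and $\phi$ is a non-constant eigenfunction of $F_j$. Then
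$u\in\W^\perp$ and $\|u\|_1^2\le C\eps^{-2}\|u\|^2$. This is the first
bound.

Now let $u\in H^1(S_k)$. After subtracting a constant, we may assume that
$\zeta=0$ is the minimiser in \eqref{eq:theta}. By \eqref{eq:perp} and
integration of $(Nu)'$, the squared norm of $u$ on the $i$-th collar is at
most $C(|N_iu|^2+\E_{S_k}(u))$. Multiply $u$ by a cut-off which equals one on
$\Vk$ and decreases linearly to zero across the collars. We obtain
$\tilde u\in H^1(\Meps)$ with
\[
 \|\tilde u\|_1^2\le C\bigl(A_k(u)+\E_{S_k}(u)\bigr).
\]
Write $\tilde u=w+z$ with $w\in\W$ and $z\in\W^\perp$. By \eqref{eq:ritz},
$\|z\|^2\le\|D_\eps\|\,\|\tilde u\|_1^2$.

Since $z$ is orthogonal to $\ker\Gamma\subset\W$, the function $f=Nz$ solves
$(pf')'=pf$ on each edge. The solutions form a fixed finite-dimensional space,
so $|N_iz|\le C\|Nz\|\le C\|z\|$. Using the value of $w$ on $\Vk$ as $\zeta$
in \eqref{eq:theta}, we find
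\[
 A_k(u)\le\|z\|_{\Vk}^2+\sum_{i\in P_k}|N_iz|^2
 \le C_1\|D_\eps\|\bigl(A_k(u)+\E_{S_k}(u)\bigr).
\]
Hence either $C_1\|D_\eps\|>\frac12$ or
$\theta_{\eps,k}\le2C_1\|D_\eps\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $\|D_\eps\|\le1$, the bounds \eqref{eq:res} follow from \eqref{eq:ritz}
and Lemmas~\ref{lem:up} and~\ref{lem:low}. Lemma~\ref{lem:fan} and
\eqref{eq:lip} then give \eqref{eq:ev}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Estimate \eqref{eq:rate} follows from \eqref{eq:ev} and \eqref{eq:lip}. It
proves sufficiency in both parts.

Conversely, let $\nu_n(\Meps)\to\nu_n(Q_b)$ for each $n$. The sequences
decrease in $n$ and the limit sequence tends to zero, so the convergence is
uniform in $n$. In case (b), \eqref{eq:lip} and \eqref{eq:ev} now give
$\varrho_\eps\to0$. In case (a), write
\[
 \nu_n(\Meps)-\nu_n(Q_0)=\bigl(\nu_n(\Meps)-\nu_n(Q_{b_\eps})\bigr)
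 +\bigl(\nu_n(Q_{b_\eps})-\nu_n(Q_0)\bigr).
\]
Both terms are non-negative, so both tend to zero uniformly. Apply
\eqref{eq:ev} to the first and \eqref{eq:strict} to the second.
\end{proof}

\begin{rem}
Neither exponent in \eqref{eq:ev} can be improved. Take $M_0=[0,\pi]$ with
$p=1$, and let $\tau>0$ be small. All vertex neighbourhoods are cylinders, of
length and radius $\eps$ unless stated otherwise.

First add a vertex at the midpoint whose cylinder has length $\tau$. For small
$\eps$ we have $\theta_\eps\asymp\tau$. As $\eps\to0$,
$\lambda_2(\Meps)\to\pi^2/(\pi+\tau)^2$, whereas $\lambda_2(Q_{b_\eps})\to1$
because $\cos x$ vanishes at the midpoint. So the upper bound is attained.

Instead, give the cylinder at one end the length $\tau$ and the
cross-sectional volume $\eta\eps^m$. Now $\theta_\eps\asymp\tau^2$ for small
$\eps$. As $\eps\to0$, the eigenvalues tend to the numbers $\omega^2$ with
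\[
 \sin\pi\omega\,\cos\tau\omega+\eta\cos\pi\omega\,\sin\tau\omega=0 .
\]
As $\eta\to0$, the roots tend to the numbers $l$ and $(l+\frac12)\pi/\tau$,
$l=0,1,\dots$, while the mass $\eta\tau$ disappears. The $n$-th of these
numbers differs from $n-1$ by $O(\tau n)$, and only if $n\ge c/\tau$. So the
supremum in \eqref{eq:ev} is $O(\tau^3)$ in the limit.
\end{rem}

%------------------------------------------------------------
\section{General limits}\label{sec:general}

\subsection{Definition of the limit operators}

A \emph{junction} at $v_k$ consists of a measure space $X_k$, possibly empty,
and a form $h_k$ in $\R^{P_k}\oplus L_2(X_k)=L_2(P_k\sqcup X_k)$ which is
\emph{Markovian}:
\[
 h_k\bigl(\min\{1,\max\{0,w\}\}\bigr)\le h_k(w).
\]
Thus $h_k$ is a Dirichlet form in the wide sense \cite{FOT}. The junction is
\emph{conservative} if $X_k$ has finite measure and $h_k(1)=0$. It is a
\emph{network} if $X_k$ is a finite set of points of positive mass and
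\begin{equation}\label{eq:net}
 h_k(w)=\sum_{\{x,y\}}c_{xy}(w_x-w_y)^2+\sum_x\kappa_xw_x^2,
 \qquad c_{xy},\kappa_x\in[0,\infty),
\end{equation}
where $x,y$ run over $P_k\sqcup X_k$.

Given a junction at each vertex, put $X=\bigsqcup_kX_k$ and
$h=\bigoplus_kh_k$. Let $Q_h$ be the operator of the form
\begin{equation}\label{eq:qh}
 q(f)+h(\Gamma f,\xi),\qquad f\in\Hdec,\ \xi\in L_2(X),
\end{equation}
in $L_2(M_0)\oplus L_2(X)$. Let $R_h(s)$ be the compression of $(Q_h+s)^{-1}$
to $L_2(M_0)$. The edges feel a junction only through its \emph{response}
\[
 \Lambda_k(s)[a]:=\min_\xi\bigl(h_k(a,\xi)+s\|\xi\|^2\bigr),
 \qquad a\in\R^{P_k},\ s>0 ,
\]
which is a Markovian form on $\R^{P_k}$. If it is finite, it gives the vertex
condition $pf'=\Lambda_k(s)\Gamma f$ on $P_k$ at the energy $-s$.

\subsection{Convergence of the spectra}

Let $R_\eps(s)$ be the compression of $(\Delta_{\Meps}+s)^{-1}$ to
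$L_2(M_0)$. The \emph{spectral data} of $\Meps$ are
\[
 \Sd(\Meps):=\bigl((\lambda_n(\Meps))_{n\ge1},\,(R_\eps(s))_{s>0}\bigr).
\]
Convergence of data means convergence of each $\lambda_n$ and norm convergence
of each $R(s)$. Since $\|R'(s)\|\le s^{-2}$, rational $s$ suffice, and the
topology is metrisable.

Some eigenvalues may become invisible from the edges in the limit. To record
them, let $\Sigma=(\sigma_1\le\sigma_2\le\dots)$ be a sequence in
$[0,\infty]$, regarded as a diagonal operator, and put
\[
 \Sd(h,\Sigma):=\bigl((\lambda_n(Q_h\oplus\Sigma))_{n\ge1},\,
 (R_h(s))_{s>0}\bigr).
\]
We write $\Sd(h)$ if all $\sigma_l=\infty$. The pair $(h,\Sigma)$ is
\emph{admissible} if $\Sigma$ contains at least as many zeros as there are
non-conservative junctions.

\begin{thm}\label{thm:all}
\begin{enumerate}
\item[(a)] Every sequence of graph-like manifolds with $\eps\to0$ has a
subsequence whose spectral data converge to $\Sd(h,\Sigma)$ for some
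admissible pair.
\item[(b)] Let $(h,\Sigma)$ be admissible. If $d\ge3$, then any given vertex
manifolds $V_k$ carry metrics, depending on $\eps$, such that
$\Sd(\Meps)\to\Sd(h,\Sigma)$ as $\eps\to0$. If $d=2$, the same holds with
suitable surfaces $\Vk$ whose topology may depend on $\eps$.
\end{enumerate}
\end{thm}

\begin{rem}
The metrics in (b) can be taken smooth. For fixed $\eps$, a metric of our
class is an almost everywhere limit of uniformly equivalent smooth metrics
which agree with it on the edges. The data converge under such an
approximation, by dominated convergence and the compactness of
$H^1(\Meps)\subset L_2(\Meps)$.
\end{rem}

\subsection{Two tools}

The first tool is Krein's formula. It holds for any form $h$ in
$\R^P\oplus\mathcal K$, with $\mathcal K$ a Hilbert space. Let $G_s$ be the
resolvent of $h$. Let $\gamma_sa$ solve $(pf')'=spf$ on the edges with
$\Gamma f=a$, and define the positive definite matrix $L_s$ by
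$\ip{L_sa}a=q(\gamma_sa)+s\|\gamma_sa\|^2$. The decomposition
$\Hdec=\ker\Gamma\oplus\gamma_s\R^P$ is orthogonal for $q+s\|\cdot\|^2$.
Hence \eqref{eq:var} gives
\begin{equation}\label{eq:krein}
 (Q_h+s)^{-1}=(\DD+s)^{-1}\oplus0
 +(\gamma_s\oplus1)\,T_s\,(\gamma_s\oplus1)^*,
\end{equation}
where $T_s$ is the inverse of the form $h(a,\xi)+\ip{L_sa}a+s\|\xi\|^2$. The
norm of $T_s$ is bounded independently of $h$. With $Z_s=(L_s-s)\oplus0$, the
second resolvent identity yields
\begin{equation}\label{eq:T}
 T_s=(1+G_sZ_s)^{-1}G_s,\qquad (1+G_sZ_s)^{-1}=1-T_sZ_s .
\end{equation}
In particular, $\Sd(h,\Sigma)$ depends continuously on $G_1$ in norm.
Compressing \eqref{eq:krein}, we get
\begin{equation}\label{eq:R}
 R_h(s)=(\DD+s)^{-1}+\gamma_s\bigl(L_s+\Lambda(s)\bigr)^{-1}\gamma_s^*,
 \qquad\Lambda=\bigoplus_k\Lambda_k .
\end{equation}
As $\gamma_s$ is injective, $R_h(s)$ determines $\Lambda(s)$.

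The second tool is the Yosida approximation
$h^\beta(w)=\beta\ip{w-\beta G_\beta w}w$. By the spectral theorem these
bounded forms increase to $h$ as $\beta\to\infty$, and their resolvents differ
from $G_s$ by at most $1/\beta$. Suppose $h$ is a form in an $L_2$-space, and
let $Y$ be a finite disjoint union of sets $Y_x$ of finite measure. For
$w=\sum_xw_x1_{Y_x}$, the value $h^\beta(w)$ is given by the expression in
\eqref{eq:net} with
\begin{equation}\label{eq:coef}
 c_{xy}=\beta^2\ip{G_\beta1_{Y_x}}{1_{Y_y}},\qquad
 \kappa_x=\beta\ip{1_{Y_x}}{1_Y-\beta G_\beta1_Y}.
\end{equation}
This yields the usual criterion: $h$ is Markovian if and only if every $sG_s$
preserves the set $\{0\le w\le1\}$. Indeed, the latter condition makes the
coefficients \eqref{eq:coef} non-negative. Conversely, $sG_sw$ is the unique
minimiser of $h(z)+s\|z-w\|^2$, and for Markovian $h$ and $0\le w\le1$,
truncating $z$ increases neither term.

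\subsection{From manifolds to junctions}

Let $\eps$ be small and $\delta=\eps^{2/3}$. Take $X_k=\Vk$ with the measure
$\eps^{-m}d\vol$. Let $h_k^\eps(a,\xi)$ be the minimum of
$\E_{S_k^\delta}(z)$ over those $z\in H^1(S_k^\delta)$ which equal $\xi$ on
$\Vk$ and equal the constant $a_i$ on the far end of the $i$-th collar, for
each $i\in P_k$. This form is lower semicontinuous by weak compactness, and
Markovian by truncation of $z$. So it is a conservative junction.

\begin{lem}\label{lem:reduce}
In $L_2(\Meps)$, the form \eqref{eq:qh} with $h=h^\eps$ is
$C\eps^{1/3}$-close to $\E$. The constant does not depend on the $\Vk$.
\end{lem}

\begin{proof}
To $u\in H^1(\Meps)$ assign $f=Nu$ and $\xi=u|_X$. By \eqref{eq:perp}, this
changes $u$ by at most $C\eps\E(u)^{1/2}$ in norm. On the $i$-th collar use
the competitor $z=N_iu+(1-x/\delta)u^\perp$, where $x$ is the distance
coordinate from the port. Again by \eqref{eq:perp}, its energy is at most
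$(1+C\eps/\delta)^2$ times that of $u^\perp$ on the collar. Hence
$q(f)+h^\eps(\Gamma f,\xi)\le(1+C\eps^{1/3})\E(u)$.

Conversely, let $(f,\xi)$ be in the form domain. Put
$H=h^\eps(\Gamma f,\xi)$ and let $z$ be the corresponding minimiser.
Integrating $(Nz)'$ along a collar gives
$|N_iz-(\Gamma f)_i|^2\le C\delta H$. The function $z^\perp$ vanishes at the
far ends of the collars, and we extend it by zero along the edges. Define
$u\in H^1(\Meps)$ by $u=\xi$ on $X$ and
\[
 u=f+\sum_i\bigl(N_iz-(\Gamma f)_i\bigr)\chi_i+z^\perp
\]
on the edges. Then $\|u-(f,\xi)\|^2\le C(\delta+\eps^2)H$ and
\[
 \E(u)\le\bigl(q(f)^{1/2}+C(\delta H)^{1/2}\bigr)^2+H
 \le(1+C\eps^{1/3})\bigl(q(f)+H\bigr).\qedhere
\]
\end{proof}

By Lemmas~\ref{lem:close} and~\ref{lem:reduce}, Theorem~\ref{thm:all}(a)
follows from the next compactness statement.

\begin{lem}\label{lem:compact}
Let $h^r$, $r\in\N$, be systems of conservative junctions on spaces $X_k^r$.
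Then a subsequence of $\Sd(h^r)$ converges to $\Sd(h,\Sigma)$ for some
admissible pair.
\end{lem}

\begin{proof}
We may assume that each total mass $|X_k^r|$ converges in $[0,\infty]$. Fix a
free ultrafilter $\mathcal U$ on $\N$. By metrisability it is enough to
identify the limit of $\Sd(h^r)$ along $\mathcal U$.

\emph{Step 1: an abstract limit.} Let $\mathcal K_k$ be the ultraproduct of
the spaces $L_2(X_k^r)$. This is the Hilbert space of bounded sequences with
the scalar product $\lim_{\mathcal U}\ip{w^r}{z^r}$, modulo null vectors. Put
$\mathcal K=\bigoplus_k\mathcal K_k$. The resolvents $G_s^r$ of $h^r$ induce
operators $G_s$ on $\R^P\oplus\mathcal K$ with $0\le G_1\le1$ and
$G_s=G_1(1+(s-1)G_1)^{-1}$. They are therefore the resolvents of a form
$\hat h=\bigoplus_k\hat h_k$.

The operators $(\DD+s)^{-1}$ and $\gamma_s^*$ are compact, so their
ultrapowers vanish on the orthogonal complement of the constant sequences. By
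\eqref{eq:krein} and \eqref{eq:T}, the ultraproduct of the operators
$(Q_{h^r}+s)^{-1}$ is thus $(Q_{\hat h}+s)^{-1}\oplus0$.

Max-min values commute with ultraproducts. Indeed, orthonormal $n$-tuples in
the ultraproduct are exactly the classes of asymptotically orthonormal
$n$-tuples, and the matrix elements converge along $\mathcal U$. The finite
matrices $(L_s+\Lambda^r(s))^{-1}$ in \eqref{eq:R} converge as well. Hence
$\lim_{\mathcal U}\Sd(h^r)=\Sd(\hat h)$.

\emph{Step 2: the measure space.} Fix $k$. By Gelfand's theorem, the algebra
of uniformly bounded sequences $(w^r)$, $w^r\in L_\infty(X_k^r)$, is
isomorphic to $C(Y)$ for a compact space $Y$. The isomorphism respects order
and composition with continuous functions. Let $\mathcal A$ be the ideal of
sequences which are also bounded in $L_1$. Let $X_k\subset Y$ be the open set
of points at which some element of $\mathcal A$ does not vanish.

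By compactness, each function in $C_c(X_k)$ is dominated by an element of
$\mathcal A$, and so belongs to $\mathcal A$. The positive functional
$\lim_{\mathcal U}\int w^r$ thus defines a Radon measure on $X_k$. Since
$C_c(X_k)$ is dense in $L_2(X_k)$, we obtain an isometric embedding of
$L_2(X_k)$ into $\mathcal K_k$. For $w\in\mathcal A$, the function
$w_\eta=\operatorname{sgn}(w)(|w|-\eta)_+$ lies in $C_c(X_k)$ and tends to $w$
pointwise as $\eta\to0$. Moreover,
\[
 \|w-w_\eta\|_{\mathcal K_k}^2\le\eta\,\sup_r\|w^r\|_{L_1}.
\]
So $L_2(X_k)$ is the closure of $\mathcal A$ in $\mathcal K_k$, and
$w\in\mathcal A$ corresponds to its restriction to $X_k$.

\emph{Step 3: the Markov property.} The operators $sG_s^r$ preserve
$\{0\le w\le1\}$. Being symmetric, they are contractions in $L_\infty$ and in
$L_1$. Hence $sG_s$ leaves $\R^{P_k}\oplus\mathcal A$ invariant and preserves
the inequalities $0\le w\le1$ there. By approximation from $C_c(X_k)$, the
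same is true on $\R^{P_k}\oplus L_2(X_k)$. It follows that
$\hat h_k=h_k\oplus h_k^\perp$, where $h_k$ is a junction and $h_k^\perp$ is a
form in $\mathcal K_k\ominus L_2(X_k)$. Let $\Sigma$ be the sequence of
min-max values of $\bigoplus_kh_k^\perp$. Then $\Sd(\hat h)=\Sd(h,\Sigma)$.

\emph{Step 4: admissibility.} We have $G_1^r1=1$ on $P_k\sqcup X_k^r$. If
$|X_k^r|$ stays bounded, then $1\in\mathcal A$, and $h_k$ is conservative. If
$|X_k^r|\to\infty$, the normalised constants define a unit vector fixed by
$G_1$. Its port components vanish and it is orthogonal to $\mathcal A$, so it
is a zero mode of $h_k^\perp$.
\end{proof}

\subsection{From junctions to manifolds}

Let $\mathfrak L$ be the set of limits of $\Sd(\Meps)$ over the families
allowed in Theorem~\ref{thm:all}(b). A diagonal argument shows that
$\mathfrak L$ is closed.

\begin{lem}\label{lem:realise}
Suppose that each $h_k$ is a conservative network with all $c_{xy}>0$. Then
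$\Sd(h)\in\mathfrak L$.
\end{lem}

\begin{proof}
Form a connected metric graph $M_0'$ with vertex set $P\sqcup X$. Its edges
are those of $M_0$, each joining its own two ports, and one new edge of length
$\delta$ and constant weight $c_{xy}\delta$ for each pair $\{x,y\}$ in a
network. Give the ports mass zero and the points of $X$ their given masses.
Let $Q'_b$ be the resulting operator with point masses.

The least energy on a new edge with end values $w_x,w_y$ is
$c_{xy}(w_x-w_y)^2$, attained by affine interpolation. The squared norm of a
function on the new edges is $O(\delta^2)$ times its squared form norm.
Interpolation and restriction thus show that the forms of $Q_h$ and $Q'_b$ are
$O(\delta)$-close. It remains to realise the data of $Q'_b$, with the
resolvent compressed to $L_2(M_0)$, for fixed $\delta$.

We first choose the pieces of a graph-like manifold $M'_\eps$ over $M_0'$. If
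$d=2$, the new edges have a circle as cross-section. A point of $X$ is
represented by a sphere. A port is represented by a disc, attached to the
original edge along its boundary circle or along a boundary arc. From each of
these pieces we remove one small disc for every adjacent new edge.

If $d\ge3$, all pieces are chosen inside the given $V_k$. The ports are
represented by disjoint cylinders $[0,1]\times F_j$ adjoining them, and the
points of $X_k$ by small balls. The new edges are thin solid tubes around
disjoint arcs joining these pieces. Such arcs exist because $V_k$ is connected
and $d\ge3$. The cross-section of the new edges is then an $m$-ball.

In both cases, give the piece belonging to $x\in P\sqcup X$ the metric
$(\eps^d+b_x\eps^m)^{2/d}g$, where $g$ is a fixed metric of volume one. Its
mass is $b_x+\eps$. By Lemma~\ref{lem:scale} with $\alpha=m/d$, its Poincar\'e
constant tends to zero. The forms with masses $b_x+\eps$ and $b_x$ are
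$O(\eps^{1/2})$-close. So Theorem~\ref{thm:sharp}, applied to $M_0'$, shows
that the data of $M'_\eps$ converge to those of $Q'_b$. Now $M'_\eps$ is also
a graph-like manifold over $M_0$, which settles the case $d=2$.

If $d\ge3$, then $M'_\eps$ is a Lipschitz subdomain $\Omega$ of the prescribed
manifold $M$. Fix $\eps$ and, following \cite{CdV}, give $M\setminus\Omega$
the metric $\eta^2g$ with $g$ fixed. A bounded extension operator
$H^1(\Omega)\to H^1(M)$ adds $O(\eta^{d-2})\|u\|_1^2$ to the energy and
$O(\eta^d)\|u\|_1^2$ to the squared norm. Conversely, restriction to $\Omega$
does not increase the energy. By the Poincar\'e inequality on $(M,g)$, it
removes at most
\[
 C\eta^d\Bigl(\int_M|du|_g^2\,d\vol_g+\int_\Omega u^2\,d\vol_g\Bigr)
 \le C\eta^2\|u\|_1^2
\]
from the squared norm. The forms on $M$ and $\Omega$ are therefore
$O(\eta)$-close, with a constant depending on $\eps$. It suffices to choose
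$\eta=\eta(\eps)$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
Suppose first that all $h_k$ are networks. Replacing $\sigma_l$ by $\infty$
for $l>L$, where $L\ge|K|$, preserves admissibility and the first $L$
eigenvalues. So we may assume that $\Sigma$ has finitely many finite terms. We
enlarge the networks in three steps, using a parameter $\eta\to0$.

To each non-conservative network add a point $*$ of mass $1/\eta$, and replace
$\kappa_xw_x^2$ by $\kappa_x(w_x-w_*)^2$. In the orthonormal coordinate
$\hat w_*=\eta^{-1/2}w_*$, this term is
\[
 \kappa_x(w_x-\eta^{1/2}\hat w_*)^2\longrightarrow\kappa_xw_x^2 .
\]
Each such point accounts for one zero of $\Sigma$, which is available by
admissibility. Next, for each remaining finite $\sigma_l$, add a point of mass
$\eta$, joined to some port $i$ with conductance $\eta\sigma_l$. In the
orthonormal coordinate $\hat w_l$, its contribution is
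\[
 \sigma_l(\hat w_l-\eta^{1/2}w_i)^2\longrightarrow\sigma_l\hat w_l^2 .
\]
Finally, add $\eta^2$ to all conductances in each enlarged network. This
changes the matrix of the form by $O(\eta)$ in orthonormal coordinates.

The new networks satisfy the hypothesis of Lemma~\ref{lem:realise}, and their
matrices converge to that of $h$ plus the finite part of $\Sigma$. By
\eqref{eq:krein} and \eqref{eq:T}, $\Sd(h,\Sigma)\in\mathfrak L$.

Now let $h$ be arbitrary. We have $\Sd(h^\beta,\Sigma)\to\Sd(h,\Sigma)$, and
$h_k^\beta$ is conservative whenever $h_k$ is. Fix $\beta$. Restrict
$h_k^\beta$ to $\R^{P_k}\oplus E_k$, where $E_k$ is spanned by the indicator
functions of finitely many disjoint sets of finite positive measure. If $h_k$
is conservative, we require these sets to cover $X_k$ up to a null set. By
\eqref{eq:coef} the restrictions are networks, and they form an admissible
pair with $\Sigma$.

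The spaces $E_k$ are directed by inclusion and have dense union. Since
$h^\beta$ is bounded, the union of the spaces $\Hdec\oplus\bigoplus_kE_k$ is a
form core for $Q_{h^\beta}$. Hence the min-max values and the response
matrices of the restrictions decrease to those for $h^\beta$. By
\eqref{eq:R} the data converge. As $\mathfrak L$ is closed, it contains
$\Sd(h^\beta,\Sigma)$, and therefore $\Sd(h,\Sigma)$.
\end{proof}

%------------------------------------------------------------
\section{Applications}\label{sec:appl}

\subsection{Scaled vertex neighbourhoods}

Condition \eqref{eq:scale} with $\alpha>(d-1)/d$ is the hypothesis of the
Kirchhoff theorem in \cite{EP05}. We obtain the optimal rate there, and the
exact range of $\alpha$ in which the volumes alone decide the limit.

\begin{cor}
Let all vertex neighbourhoods satisfy \eqref{eq:scale}.
\begin{enumerate}
\item[(a)] If $\alpha>(d-1)/d$, then
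$\sup_n|\nu_n(\Meps)-\nu_n(Q_0)|=O(\eps^{\alpha d-m})$. This order is exact
whenever some $\vol\Vk\asymp\eps^{\alpha d}$.
\item[(b)] If $\alpha>(d-1)/(d+1)$ and $b_\eps\to b\in[0,\infty]^K$, then
$\lambda_n(\Meps)\to\lambda_n(Q_b)$ for all $n$. This can fail for every
$\alpha\le(d-1)/(d+1)$.
\end{enumerate}
\end{cor}

\begin{proof}
The positive statements follow from Lemma~\ref{lem:scale} and
\eqref{eq:rate}, and exactness follows from \eqref{eq:strict}. For the
counterexample take a vertex of degree two with $V=[0,3]\times F$ and the
metric $\eps^{2\alpha}dx^2+r^2g_F$, where $r=\eps$ on the middle third and
$r=\eps^\alpha$ elsewhere. Let $u$ be affine on the middle third and equal to
$\pm1$ on either side of it. Then $\E_{S_k}(u)=4\eps^{-\alpha}$ and
$A_k(u)\ge2\eps^{\alpha d-m}$. So $\theta_\eps\ge\frac12$ if
$\alpha(d+1)\le m$, and Theorem~\ref{thm:iff}(b) applies.
\end{proof}

Next let $\Vk=R\,\Omega$, where $\Omega\subset\R^d$ is a bounded Lipschitz
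domain and $C\eps\le R\le1$ with a large constant $C$. Attach at least two
tubes isometrically, with Euclidean cross-sections, around points $Rx_i$. Here
the $x_i$ are fixed distinct points near which $\partial\Omega$ is flat.

\begin{cor}
For such a vertex, $\theta_{\eps,k}\asymp R^2+\eps$ if $d\ge3$, and
$\theta_{\eps,k}\asymp R^2+\eps\log(R/\eps)$ if $d=2$. If all vertices are of
this kind, the same expressions give the exact order of $\|D_\eps\|$.
\end{cor}

For $R=\eps^{m/d}$ these are the orders found in \cite{CEK}. Here they are
obtained for all $R$, including the whole slowly decaying regime.

\begin{proof}
Put $\Theta=\eps\sum_l2^{l(2-d)}$, summed over $l\ge0$ with $2^l\eps\le R$. We
must show that $\theta_{\eps,k}\asymp R^2+\Theta$. Let $\zeta$ be the mean of
$u$ over $V=\Vk$. Then $\|u-\zeta\|_V^2\le CR^2\E_V(u)$.

Pass from $N_iu$ to $\zeta$ through the means of $u$ over the half-annuli of
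radii about $2^l\eps$ around $Rx_i$. By the scaled trace and Poincar\'e
inequalities, the square of the $l$-th step is at most
$C\eps2^{l(2-d)}\E_{Y_l}(u)$. Here $Y_l$ is a half-ball in the first step, all
of $V$ in the last, and the union of two consecutive half-annuli otherwise.
These sets have bounded overlap, so Cauchy--Schwarz gives
$|N_iu-\zeta|^2\le C\Theta\,\E_V(u)$.

For the lower bounds, an interior bump function of scale $R$ gives
$\theta_{\eps,k}\ge cR^2$. Next take the function which equals one near one
port and on its collar, vanishes at distance $cR$ from the port and beyond,
and is radial and harmonic in between. It has $A_k\ge\frac12$ and energy at
most $C/\Theta$.
\end{proof}

\subsection{Self-adjoint vertex couplings}

Let $A$ be a graph Laplacian in $L_2(M_0)$ with self-adjoint local vertex
conditions. Its quadratic form is $q(f)+\sum_kB_k[(\Gamma f)|_{P_k}]$, where
$B_k$ is a quadratic form on a subspace of the boundary values, extended by
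$+\infty$ \cite{Ku}. We say that $\Meps$ \emph{approximates} $A$ if
$R_\eps(s)\to(A+s)^{-1}$ for all $s>0$. This forces $A$ to be real and
non-negative. The conditions in the next theorem are those for which $A$
generates a sub-Markovian semigroup, cf.~\cite{KKVW}.

\begin{thm}\label{thm:sa}
The operator $A$ is approximated by graph-like manifolds if and only if, at
each vertex,
\begin{equation}\label{eq:markov}
 B_k[a]=\sum_{\{i,i'\}\subset P_k}c_{ii'}(a_i-a_{i'})^2
 +\sum_{i\in P_k}\kappa_ia_i^2,\qquad c_{ii'},\kappa_i\in[0,\infty],
\end{equation}
where $\infty\cdot0=0$. In that case let $z$ be the number of vertices at
which some $\kappa_i$ is non-zero. Every approximating family has at least
$z+\dim\ker A$ eigenvalues tending to zero. For a suitable approximating
family, $\lambda_n(\Meps)\to\lambda_n(A\oplus0_{\R^z})$ for all $n$.
\end{thm}

\begin{proof}
The forms \eqref{eq:markov} are junctions with $X_k=\emptyset$, and exactly
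$z$ of them are non-conservative. So the existence statements follow from
Theorem~\ref{thm:all}(b).

Conversely, let $\Meps$ approximate $A$, and let $\Sd(h,\Sigma)$ be any
subsequential limit given by Theorem~\ref{thm:all}(a). By \eqref{eq:R},
$B_k=\Lambda_k(s)$ for all $s>0$, so $B_k$ is Markovian. Its Yosida
approximations have the form \eqref{eq:net}. Passing to a subsequence along
which their coefficients converge in $[0,\infty]$ gives \eqref{eq:markov}.

If $h_k$ is conservative, then $B_k[1]\le s|X_k|$ for all $s>0$, so all
$\kappa_i$ at $v_k$ vanish. Hence $\Sigma$ contains at least $z$ zeros.
Finally, $\lambda_n(Q_h)\le\lambda_n(A)$, because $(A+1)^{-1}$ is a
compression of $(Q_h+1)^{-1}$.
\end{proof}

This answers the question of \cite{EP05} about the $\delta$ coupling. It can
be approximated at a vertex of any degree exactly when its strength is
non-negative. For positive strength, the additional zero mode which appears in
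\cite{KP} cannot be avoided.

\subsection{Energy-dependent couplings}

\begin{exmp}
Let $\rho$ be a measure on $X_k=(0,\infty)$ with
$\int\min\{1,t\}\,d\rho<\infty$. Require all port values to equal one number
$a$, and put $h_k=\int t(\xi(t)-a)^2\,d\rho(t)$. The resulting conditions are
continuity and
\[
 \sum_{i\in P_k}(pf')_i=f(v_k)\int\frac{ts}{t+s}\,d\rho(t).
\]
By Theorem~\ref{thm:all}, they arise from pure Laplacians. In particular, the
coupling strength can be any fractional power $s^\gamma$, $0<\gamma<1$.
\end{exmp}

One might hope that a matrix function $\Lambda(s)$ occurs as soon as it is a
Nevanlinna function which is Markovian for each $s>0$. This is false. Recall
that a matrix is \emph{completely positive} if it is a finite sum of matrices
$yy^{\mathsf T}$ with entrywise non-negative vectors $y$. These matrices form
a closed convex cone \cite{BS}.

\begin{thm}\label{thm:cp}
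Let $B$ be a real symmetric matrix indexed by $P_k$. Then
\[
 \Lambda(s)=\diag(B1)-\frac B{1+s}
\]
is the response at $v_k$ of a limit of graph-like manifolds if and only if $B$
is completely positive.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:all} we must decide when $\Lambda$ is the response of a
junction. Let $y\ge0$ be non-zero and put $|y|=\sum_iy_i$. A point of mass
$|y|^2$, joined to each port $i$ with conductance $|y|y_i$, has the stated
response with $B=yy^{\mathsf T}$. The responses of several such points add up.

Conversely, suppose that $\Lambda$ is a response. Let $\xi_a$ be the minimiser
defining $\Lambda(1)[a]$; it is linear in $a$. We have
$\Lambda(s)[a]\le\Lambda(1)[a]+(s-1)\|\xi_a\|^2$, with equality at $s=1$.
Hence $\Lambda'(1)[a]=\|\xi_a\|^2$, so $B/4$ is the Gram matrix of the
functions $\xi_{e_i}$. These are non-negative by the Markov property and
uniqueness of the minimiser. Thus $B$ is an integral of matrices
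$yy^{\mathsf T}$ with $y\ge0$.
\end{proof}

The two conditions proposed above hold whenever $B$ is positive semidefinite
with non-negative entries. In every size at least five, some such matrices are
not completely positive \cite{BS}. Moreover, deciding complete positivity is
NP-hard \cite{DG}. So even for responses with a single pole, no efficient test
can replace the description in Theorem~\ref{thm:all}, unless
$\mathrm P=\mathrm{NP}$.

\subsection{Surfaces}

For $d=2$ the topology in Theorem~\ref{thm:all}(b) cannot be prescribed. Let
$M_0$ have one vertex and two loops, let the edge neighbourhoods be strips,
and let $V$ be a disc with its four ports numbered cyclically. Let
$\Lambda^\eps$ be the response of the junction $h^\eps$ from
Lemma~\ref{lem:reduce}, and let $z$ be a continuous competitor for the port
values $(1,-1,1,-1)$.

In a disc, the first and third ends cannot be joined in $\{z>0\}$ while the
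second and fourth are joined in $\{z<0\}$. So some component of $\{z\ne0\}$
contains exactly one end, and $|z|$ restricted to this component is a
competitor for some $e_i$. Continuous competitors are dense, and therefore
\[
 \min_i\Lambda^\eps(s)[e_i]\le\Lambda^\eps(s)[(1,-1,1,-1)].
\]
By \eqref{eq:R} this inequality passes to every finite limiting response. It
excludes the crossing $(a_1-a_3)^2+(a_2-a_4)^2$. We have not determined the
full set of limits on a surface of given topological type.

%------------------------------------------------------------
\end{document}
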